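\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wt}{\mathsf{wt}}
\DeclareMathOperator{\ide}{\mathsf{id}}
\DeclareMathOperator{\re}{\mathsf{Re}}
\newcommand{\ot}{\otimes}
\newcommand{\wC}{\widehat{C}}
\numberwithin{equation}{section}

\begin{document}

\title{Twisted planes without boundedness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a commutative domain. We determine the twisted tensor products of $k[X]$ with
$k[Y]$ in which $YX=\sigma(X)Y+(\text{higher powers of }Y)$, for every endomorphism $\sigma$ of
$k[X]$ except certain automorphisms of finite order. They are Ore extensions or belong to one
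explicit new family. For each excluded $\sigma$ this statement is false. The result extends the
classification of Guccione, Guccione and Valqui, in which $\sigma$ is an evaluation and the
twisting map is upper bounded.
\end{abstract}

\maketitle

\section*{Introduction}
Let $k$ be a commutative domain. A {\em twisted plane} is an associative unitary $k$-algebra
generated by two elements $X$ and $Y$ whose ordered monomials $X^iY^j$ form a basis. In other
words, it is a twisted tensor product of $k[X]$ with $k[Y]$ in the sense of \cite{C-S-V}. Its
multiplication is encoded by the maps $\alpha_j\colon k[X]\to k[X]$ that appear in the
commutation rule
$$
Ya=\sum_{j\ge 0}\alpha_j(a)Y^j\qquad (a\in k[X]),
$$
and it is called {\em upper bounded} when only finitely many $\alpha_j$ are nonzero. We let $Q$
denote the expansion of $YX$ in ordered monomials.

The classification of twisted planes was begun by Guccione, Guccione and Valqui \cite{G-G-V}.
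Their main result on polynomials (Theorems~3.1 and~3.4 and Corollary~3.6 of that paper)
describes the twisted planes that satisfy three conditions: $\alpha_0=0$, the map $\alpha_1$ is
the evaluation at some $\lambda\in k$, and the plane is upper bounded. They also proved that
for power series the situation is quite different: every series $Q$ divisible by $XY$ or by
$Y^2$ defines a twisted product on $k[[X,Y]]$ (see \cite[Theorem~5.6]{G-G-V}). The later work
on twisted planes known to us concerns the graded case, in which $Q$ is a quadratic form.
Conner and Goetz classified the quadratic algebras among them \cite{C-G1,C-G2}, and Bances and
Valqui obtained a nearly complete list of the remaining ones \cite{B-V}. The graded planes with
$\alpha_0=0$ are the Ore extensions $YX=bXY+cY^2$. For truncated polynomial rings see
\cite{G-G-V2}.

In this paper we keep the condition $\alpha_0=0$, we drop the boundedness, and we allow
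$\alpha_1$ to be any endomorphism of $k[X]$ that is not {\em exceptional}. In characteristic
zero the exceptional endomorphisms are the automorphisms of finite order other than the
identity, and in positive characteristic they are all the automorphisms of finite order. We
prove that the polynomials $Q$ that occur are exactly the following:

\begin{itemize}

\smallskip

\item $Q=\sigma(X)Y$, which gives an Ore extension of $k[X]$,

\smallskip

\item $Q=X\rho(Y)+\delta(Y)$ with $\rho(0)=\delta(0)=0$, which gives an Ore extension of
$k[Y]$,

\smallskip

\item $Q=Yg(Y)+\bigl(X-g(0)\bigr)\bigl(X-g(Y)\bigr)R(X,Y)Y^2$, with $g$ and $R$ arbitrary.

\smallskip

\end{itemize}
The planes of \cite[Corollary~3.6(1)]{G-G-V} are the members of the third family with $g$
constant. The restriction on $\alpha_1$ cannot be weakened, since each exceptional endomorphism
occurs in a twisted plane outside this list. We do not classify the planes with exceptional
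$\alpha_1$, nor those with $\alpha_0\ne 0$.

When $\alpha_0=0$ the relation $YX=Q$ determines every product $Y^jX^i$ as a power series in
$Y$. The problem is to decide when all these series are polynomials, and the difficulty is that
no bound on their degrees is available. We treat it as a question about the convergence and the
growth of certain auxiliary series. The proofs do not use the long appendix of \cite{G-G-V},
whose result is recovered as a corollary.

The plan is the following. Section~1 fixes the notation and contains two general lemmas. In
Section~2 we construct the new family (Theorem~\ref{existence}), state the classification
(Theorem~\ref{main}), show that its hypothesis is sharp and draw some consequences. The next
three sections prove that the list is complete. Section~3 deals with the case in which
$\alpha_1$ is an evaluation, by studying an eigenvector of the left multiplication by $Y$.
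Section~4 deals with $\deg\alpha_1(X)\ge 2$, by means of a multiplicative degree on a skew
power series ring. Section~5 deals with $\deg\alpha_1(X)=1$, which we reduce to a problem about
a polynomial recurrence. An analytic construction needed there is carried out in the appendix.

\section{Preliminaries}
We identify $k[X]\ot k[Y]$ with $k[X,Y]$. Twisted planes correspond bijectively to twisting
maps $s\colon k[Y]\ot k[X]\to k[X]\ot k[Y]$ (see \cite{C-S-V}). From now on juxtaposition
denotes the ordinary commutative product of polynomials or series, while the product of a
twisted plane $C$ is written $*$, and its powers $f^{*n}$. Thus
$$
s(Y^j\ot X^i)=Y^j*X^i,\qquad Q=Y*X\qquad\text{and}\qquad a(X)*f*b(Y)=afb.
$$
The map $s$ is {\em upper bounded} if the degrees $\deg_Y(Y*X^i)$ are bounded, and {\em lower
bounded} if the degrees $\deg_X(Y^j*X)$ are. We let $(Y^n)$ denote the set of multiples of
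$Y^n$.

An induction on $i$ shows that if $Y$ divides $Q$, then it divides every $Y*X^i$. So
$\alpha_0=0$ if and only if $Y\mid Q$. {\em We assume this throughout.} The equality
$Y*f=\phi(f)Y$ then defines an algebra endomorphism $\phi$ of $C$, with $\phi(X)=Q/Y$ and
$\phi(Y)=Y$, and we have
\begin{equation}
X^iY^j*f=X^i\phi^j(f)Y^j.\label{product}
\end{equation}
Hence each $(Y^n)$ is a two-sided ideal. The endomorphism of $C/(Y)=k[X]$ induced by $\phi$ is
$\alpha_1$. We denote it by $\sigma$, so that $Q\equiv\sigma(X)Y$ modulo $(Y^2)$.

If $f=\sum f_{ij}X^iY^j$ and $x,y$ are elements of an algebra, we write
$f(x,y)=\sum f_{ij}x^iy^j$.

\begin{lemma}\label{substitution}
Let $x,y$ be elements of an algebra $S$ such that $yx=Q(x,y)$ and $\bigcap_n Sy^n=0$. Then
$f\mapsto f(x,y)$ is an algebra map $C\to S$. In particular $Q$ determines $s$. Moreover, the
coefficients of each $Y^j*X^i$ lie in the subring generated by those of $Q$.
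\end{lemma}

\begin{proof}
Let $F$ be the algebra with generators $x,y$ and the single relation $yx=Q(x,y)$. Since
$yF\subseteq Fy$, we have $F=k[x]+Fy$, and so $F=\sum_{j<n}k[x]y^j+Fy^n$ for all $n$. If
$\sum_{j<n}a_j(x)y^j+by^n$ is in the kernel of the surjection $F\to C$, then all the $a_j$
vanish. Thus this kernel is contained in $\bigcap_nFy^n$, and $F\to S$ factors through $C$. For
the last assertion, decompose $y^jx^i$ as above over the subring in question, with $n$ large.
\end{proof}

Given a real number $\theta>0$, we assign to $X^iY^j$ the {\em weight} $i-\theta j$, and we let
$\wt f$ denote the greatest weight of a monomial of $f$.

\begin{lemma}\label{weights}
If $\wt Q\le 1-\theta$, then $\wt(f*g)\le\wt f+\wt g$ for all $f,g\in C$.
\end{lemma}

\begin{proof}
Let $C_e=\{f:\wt f\le e\}$. Suppose that $\phi(C_e)\subseteq C_e+(Y^n)$ for all $e$, which is
trivial for $n=0$. By \eqref{product},
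$$
C_e*C_{e'}\subseteq C_{e+e'}+(Y^{n+1}).
$$
Since $\phi(X)\in C_1$ and $\phi(X^iY^j)=\phi(X)^{*i}Y^j$, this yields
$\phi(C_e)\subseteq C_e+(Y^{n+1})$. So the displayed inclusion holds for every $n$, and the
lemma follows.
\end{proof}

\section{Twisted planes with $\alpha_0=0$}
We begin with the construction of the new family. As in \cite{B-V}, we obtain the algebra from
a faithful representation.

\begin{theorem}\label{existence}
Let $g\in k[Y]$, $R\in k[X,Y]$ and $\lambda=g(0)$. There is a unique twisting map with
\begin{equation}
Q=Yg+(X-\lambda)(X-g)RY^2.\label{family}
\end{equation}
It satisfies $\sigma(X)=\lambda$ and $Y^j*X=Y^jg$ for all $j\ge 2$.
\end{theorem}

\begin{proof}
Taking $X-\lambda$ as the first generator replaces $Q$ by $Q-\lambda Y$ and $g$ by $g-\lambda$.
So we can assume that $\lambda=0$, and then $Y^2\mid Q$. Let $U$, $L$ and $\chi$ be the
$k[Y]$-linear endomorphisms of $k[X,Y]$ given by
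$$
U(f)=Xf,\qquad \chi(f)=f(g,Y),\qquad L(1)=Y\qquad\text{and}\qquad L(Xf)=Q\chi(f).
$$
Since $Q=Yg+XP$ with $\chi(P)=0$, we have $L(Q)=Y^2g$. Hence $L^j=Y^j\chi$ for all $j\ge 2$.
Consequently
$$
LU=Q\chi=Q(U,L)\qquad\text{and}\qquad L^jU=Y^jg\chi=L^jg(L)\quad\text{for $j\ge 2$.}
$$
The span of the operators $U^iL^j$ is therefore stable under right composition with $U$ and
$L$, and so it is an algebra. These operators form a basis of it, because $U^iL^j(1)=X^iY^j$.
The uniqueness follows from Lemma~\ref{substitution}.
\end{proof}

\begin{definition}
An endomorphism $\sigma$ of $k[X]$ is {\em exceptional} if $\sigma(X)=qX+\lambda$, where
$q,\lambda\in k$ and $1+q+\cdots+q^{n-1}=0$ for some $n\ge 2$.
\end{definition}

The condition on $q$ means that it is a root of unity different from $1$, or that $q=1$ and $k$
has positive characteristic. It implies that $\sigma^n=\ide$.

\begin{theorem}\label{main}
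Let $k$ be a commutative domain, $\sigma$ an endomorphism of $k[X]$ that is not exceptional,
and $Q\in k[X,Y]$ a polynomial congruent to $\sigma(X)Y$ modulo $(Y^2)$. There is a twisting
map with $s(Y\ot X)=Q$ if and only if one of the following conditions holds:
\begin{enumerate}
\item $Q=\sigma(X)Y$.
\item $\deg_XQ\le 1$.
\item $Q$ has the form \eqref{family}, for some $g\in k[Y]$ and $R\in k[X,Y]$.
\end{enumerate}
In that case the twisting map is unique.
\end{theorem}

\begin{proof}
In case~(1) the required algebra is an Ore extension of $k[X]$, in case~(2) it is an Ore
extension of $k[Y]$ with the coefficients written on the right, and in case~(3) it is given by
Theorem~\ref{existence}. The uniqueness is part of Lemma~\ref{substitution}.

For the necessity we can extend scalars to the field of fractions of $k$. Indeed, if $Q$ has
the form \eqref{family} over that field, then $\lambda=\sigma(X)$, $Yg=Q(\lambda,Y)$ and $RY^2$
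is a quotient by a polynomial monic in $X$, so that $g$ and $R$ have coefficients in $k$. If
$\sigma(X)=\lambda$ is constant, we take $X-\lambda$ as the first generator and apply
Theorem~\ref{evaluation} below. If $\deg\sigma(X)\ge 2$ we apply Theorem~\ref{nonlinear}, and
if $\deg\sigma(X)=1$ we apply Theorem~\ref{affine}.
\end{proof}

\begin{proposition}\label{sharp}
For each exceptional $\sigma$ there is a twisting map with $\alpha_0=0$ and $\alpha_1=\sigma$
that satisfies none of the conditions (1)--(3) of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
We use the familiar central elements of a quantum Weyl algebra at a root of unity. Let $q$ and
$n$ be as in the definition. Consider the Ore extension $D$ of $k[t][X]$ in which $t$ is
central and $Y*X=\sigma(X)Y+t$. By induction,
$$
Y^j*X=\sigma^j(X)Y^j+(1+q+\cdots+q^{j-1})tY^{j-1},
$$
so $Y^n$ is central. The polynomial $u=\prod_{i=0}^{n-1}\sigma^i(X)$ is fixed by $\sigma$. The
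term $Y*u-uY$ equals $t(\sigma(u)-u)/(\sigma(X)-X)$ if $\sigma\ne\ide$, and $ntX^{n-1}$ if
$\sigma=\ide$. It vanishes in both cases, so $u$ is central. Hence $t-uY^n$ is central, and
multiplying by it in $D$ is the same as multiplying by it in $k[t,X,Y]$. The quotient
$D/\langle t-uY^n\rangle$ is thus a twisted plane, with $Q=\sigma(X)Y+uY^n$. Here $\sigma(X)$
is not constant and $Q$ has degree $n\ge 2$ in each variable.
\end{proof}

The second assertion of the next result is \cite[Corollary~3.6(1)]{G-G-V}. For $\lambda=0$ it
contains \cite[Theorem~3.4(1)]{G-G-V}.

\begin{corollary}\label{bounded}
Every twisting map with $\alpha_0=0$ and $\alpha_1$ the evaluation at $\lambda\in k$ satisfies
condition (2) or (3) of Theorem~\ref{main}, and it is lower bounded. It is upper bounded if and
only if $(X-\lambda)^2$ divides $Q-\lambda Y$.
\end{corollary}

\begin{proof}
We can assume that $\lambda=0$. Condition~(1) is now a special case of~(2). In case~(2) we have
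$\deg_X(Y^j*X)\le 1$ for all $j$, and in case~(3) we have $Y^j*X\in k[Y]$ for $j\ge 2$. So $s$
is lower bounded. In case~(3), $Y*X^i=Qg^{i-1}$ for $i\ge 1$, and $g(0)=0$. Hence $s$ is upper
bounded exactly when $g=0$, that is, when $X^2\mid Q$. In case~(2) write
$Q=X\rho(Y)+\delta(Y)$, with $\rho,\delta\in(Y^2)$. If $\rho=0$ we are in case~(3), with $R=0$.
Otherwise $X^2\nmid Q$, and the coefficient of $X^i$ in $Y*X^i$ is the $i$-th iterate of
$\rho$, whose degree is at least $2^i$.
\end{proof}

\begin{corollary}
If $\alpha_0=0$ and $\alpha_1$ is not exceptional, then $s$ is upper bounded or lower bounded.
\end{corollary}

\begin{proof}
It is upper bounded in case~(1) of Theorem~\ref{main}, and lower bounded in the other two
cases.
\end{proof}

\begin{example}
The polynomial $Q=Y^2+X^2Y^2-XY^3$ is obtained from \eqref{family} with $g=Y$ and $R=1$. Its
twisted plane is not an Ore extension in either variable, and it is not upper bounded, so it is
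not almost null in the sense of \cite{G-G-V}. On the other hand, no twisted plane has
$Q=XY^2+X^2Y^2$, although this relation defines a twisted product on $k[[X,Y]]$.
\end{example}

Interchanging the roles of the variables gives the analogous results for $X\mid Q$.

\section{The case of an evaluation}
In this section $k$ is a field and $C$ is a twisted plane with $Y^2\mid Q$.

\begin{theorem}\label{evaluation}
Either $\deg_XQ\le 1$, or $Q$ has the form \eqref{family} with $\lambda=0$.
\end{theorem}

We need some preparation. For $j\ge 1$ we have $Y^j*X=Y^{j-1}*Q\in(Y^{j+1})$, and hence
\begin{equation}
(Y^j)*X\subseteq (Y^{j+1})\qquad\text{for $j\ge 1$.}\label{raise}
\end{equation}
It follows that $\mathfrak m^a*\mathfrak m^b\subseteq\mathfrak m^{a+b}$, where $\mathfrak m^a$
is spanned by the monomials of degree at least $a$. So $*$ extends by continuity to
$\wC=k[[X,Y]]$, and we keep the notation $\mathfrak m^a$ and $(Y^n)$ for the closures. Since
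$Y$ divides $Q/Y$, the equation $Q(h,Y)=Yh$ has a unique solution $h\in Yk[[Y]]$. By
Lemma~\ref{substitution} and continuity, $f\mapsto f(h,Y)$ is an algebra map
$\chi\colon\wC\to k[[Y]]$. Set
$$
Z=X-h\qquad\text{and}\qquad I_t=Z^{*t}*\wC.
$$
The element $Z^{*t}$ belongs to $\mathfrak m^t$ and is congruent to $X^t$ modulo $(Y)$. Thus
the $Z^{*t}Y^j$ with $t+j=a$ give a basis of $\mathfrak m^a/\mathfrak m^{a+1}$, and each
$f\in\wC$ has a unique expansion
\begin{equation}
f=\sum_{t\ge 0}Z^{*t}c_t\qquad\text{with $c_t\in k[[Y]]$.}\label{expansion}
\end{equation}
Moreover, $Y^n\mid f$ if and only if $Y^n$ divides every $c_t$, and $f\in I_t$ if and only if
$c_0=\dots=c_{t-1}=0$. In particular $I_1=\ker\chi$ is a two-sided ideal, which means that
$\wC*Z\subseteq Z*\wC$. Therefore all the $I_t$ are two-sided ideals and
$I_t*I_u\subseteq I_{t+u}$.

Since $Y*Z=Q-Yh$ lies in $I_1\cap(Y^2)$, there is $\rho\in Y^2k[[Y]]$ such that
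$$
Y*Z\equiv Z\rho\pmod{I_2}.
$$

\begin{lemma}\label{rhozero}
If $\rho=0$, then the conclusion of Theorem~\ref{evaluation} holds.
\end{lemma}

\begin{proof}
In this case $Y*Z=Z^{*2}*c*Y^2$ for some $c\in\wC$. The element $E=Y^2*Z$ satisfies
$$
E=(Y*Z)*Z*c*Y^2=Z^{*2}*c*E*c*Y^2,
$$
so it belongs to every $\mathfrak m^a$ and is zero. Thus $Y^2*X=Y^2h$, and $h$ is a polynomial.
It follows that $Y^j*X=Y^jh$ for $j\ge 2$, and then $Y*X^i=Qh^{i-1}$ for $i\ge 1$. Write
$Q=Q_0+XP$ with $Q_0\in k[Y]$. We obtain
$$
Y^2h=Y*Q=YQ_0+Q\,P(h,Y).
$$
If $Q\notin k[Y]$, this forces $P(h,Y)=0$ and $Q_0=Yh$. Since $Y^2\mid P$, we conclude that $Q$
has the form \eqref{family}, with $g=h$.
\end{proof}

For the rest of the section we assume that $\rho\ne 0$. Let $K=k((Y))$, with its $Y$-adic
valuation $v$. Put $\nu=v(\rho)\ge 2$, $\eta_0=Y$ and $\eta_{n+1}=\rho(\eta_n)$, so that
$v(\eta_n)=\nu^n$. By induction on $t$,
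\begin{equation}
c*Z^{*t}\equiv Z^{*t}c(\eta_t)\pmod{I_{t+1}}\qquad\text{for all $c\in k[[Y]]$.}\label{diagonal}
\end{equation}
For a real number $r\ge 0$ and $f=\sum f_iX^i\in K[[X]]$, set
$$
v_r(f)=\inf_i\bigl(v(f_i)-ri\bigr)\qquad\text{and}\qquad B_r=\{f:v_r(f)>-\infty\}.
$$
With the commutative product, $B_r$ is a complete $K$-algebra and $v_r(fg)\ge v_r(f)+v_r(g)$.
Both $v_r(f)$ and $B_r$ decrease as $r$ grows. We call $f$ {\em entire} if it belongs to every
$B_r$. If $f$ and $g$ are entire and nonzero, then $v_r(fg)=v_r(f)+v_r(g)$ by Gauss' lemma, and
$-v_r(f)/r$ tends to $\deg f=\sup\{i:f_i\ne 0\}$ as $r\to\infty$. Hence
\begin{equation}
\deg(fg)=\deg f+\deg g,\label{degree}
\end{equation}
where the value $\infty$ is allowed. Writing $f^{[n]}=f(X,\eta_n)$, we also have
\begin{equation}
v_r(f^{[n]})=\nu^nv_{r/\nu^n}(f).\label{scaling}
\end{equation}

Note that $B_0=\wC[Y^{-1}]$. Its elements have expansions \eqref{expansion} with $c_t\in K$,
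and $v_0(f)=\inf_tv(c_t)$. The subspaces $J_t=I_t[Y^{-1}]$ are closed in $B_0$, their
intersection is zero and $\dim_KJ_t/J_{t+1}=1$. The map $f\mapsto Y*f$ extends to a $K$-linear
operator $L$ on $B_0$ that preserves each $J_t$. By \eqref{diagonal} it acts on $J_t/J_{t+1}$
as the scalar $\eta_t$. By \eqref{raise} we have $Y*Z^{*t}\in(Y^{t+1})$, and so
\begin{equation}
v_0(Lf)\ge v_0(f)+t+1\qquad\text{for $f\in J_t$.}\label{compact}
\end{equation}

\begin{lemma}\label{eigenvector}
There are $w\in I_1$ and an integer $e\ge 0$ such that $Y*w=w\rho$ and $w\equiv ZY^e$ modulo
$I_2$. Moreover, $w\in B_r$ for some $r>0$.
\end{lemma}

\begin{proof}
By \eqref{compact} and a geometric series, $L-\rho$ is bijective on $J_\nu$. For $t\ge 2$ it
acts on $J_t/J_{t+1}$ as $\eta_t-\eta_1\ne 0$. So it is bijective on $J_2$. Since
$(L-\rho)Z\in J_2$, there is $f\in J_2$ with $(L-\rho)(Z-f)=0$, and we take $w=(Z-f)Y^e$ with
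$e$ large.

Choose $m\ge\max(1,\deg_XQ)$ and use the weight with $\theta=m$. Then $\wt Q\le -m$ and
$\wt\phi(X)\le 0$. By Lemma~\ref{weights}, each $Y*X^iY^j=\phi(X)^{*i}Y^{j+1}$ has weight at
most $0$. Hence $v_{1/m}(Y*w)\ge 0$, and $w\in B_{1/m}$.
\end{proof}

For $f\in\wC$ the equality $Y*w=w\rho$ gives $f*w=f^{[1]}w$. Therefore the elements
$w_n=w^{*n}\in I_n$ satisfy
$$
w_n=w\,w^{[1]}\cdots w^{[n-1]}\qquad\text{and}\qquad Lw_n=\eta_nw_n.
$$

\begin{lemma}\label{series}
There are $a_n\in K$ $(n\ge 1)$, with $a_1=Y^{-e}$ and $v(a_n)\ge -2e\nu^n$, such that
$Z-\sum_{n<t}a_nw_n\in J_t$ for all $t\ge 1$. For $j>2e$ and $t\ge 1$ the series
$$
G_{j,t}=\sum_{n\ge t}a_n\eta_n^j\,w^{[t]}\cdots w^{[n-1]}
$$
converges in $B_0$ (the product is empty for $n=t$), and
\begin{equation}
L^jZ-\sum_{n<t}a_n\eta_n^jw_n=w_tG_{j,t}.\label{remainder}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{diagonal}, $w_n\equiv Z^{*n}(\eta_0\cdots\eta_{n-1})^e$ modulo $I_{n+1}$, and this
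coefficient has valuation at most $e\nu^n$. Start with $R_1=Z$. Given $R_n\in J_n$, there is a
unique $a_n\in K$ with $R_{n+1}=R_n-a_nw_n\in J_{n+1}$. Both $v(a_n)$ and $v_0(R_{n+1})$ are at
least $v_0(R_n)-e\nu^n$. Thus $v(a_n)\ge -e(\nu+\dots+\nu^n)\ge -2e\nu^n$.

The $n$-th term of $G_{j,t}$ has $v_0\ge(j-2e)\nu^n$, which proves the convergence. For every
$u$, the difference $L^jZ-\sum_{n\ge 1}a_n\eta_n^jw_n$ equals
$L^jR_u-\sum_{n\ge u}a_n\eta_n^jw_n\in J_u$. So it is zero, and \eqref{remainder} follows.
\end{proof}

The next step depends on the fact that $L^jZ=Y^j*X-Y^jh$ is a polynomial in $X$.

\begin{lemma}\label{entire}
The series $w$ is entire.
\end{lemma}

\begin{proof}
By Lemma~\ref{eigenvector} it suffices to show that $w\in B_r$ implies $w\in B_{\nu r}$. Assume
that $v_r(w)\ge -c$, with $c\ge 0$. By \eqref{scaling}, $v_{\nu r}(w^{[l]})\ge -c\nu^l$ for all
$l\ge 1$. Hence the $n$-th term of $G_{j,1}$ has $v_{\nu r}\ge(j-2e-c)\nu^n$. The first term is
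the scalar $a_1\rho^j$, of valuation $j\nu-e$. Choose $j>2e+c$ so large that
$(j-2e-c)\nu^2>j\nu-e$. Then $G_{j,1}=a_1\rho^j(1+f)$ with $v_{\nu r}(f)>0$, and so $G_{j,1}$
is a unit of $B_{\nu r}$. By \eqref{remainder}, $w=(L^jZ)G_{j,1}^{-1}\in B_{\nu r}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{evaluation}]
By Lemma~\ref{rhozero} we can assume that $\rho\ne 0$. Take $c\ge 0$ with $v_1(w)\ge -c$, and
fix $j>2e+c$. Given $r$, all the $w^{[l]}$ belong to $B_r$, and \eqref{scaling} shows that
$v_r(w^{[l]})\ge -c\nu^l$ as soon as $\nu^l\ge r$. So the $n$-th term of $G_{j,t}$ has
$v_r\ge(j-2e-c)\nu^n-A$, where $A$ does not depend on $n$. Thus every $G_{j,t}$ is entire.

The polynomial $L^jZ=wG_{j,1}$ is nonzero, since it is congruent to $Z\rho^j$ modulo $J_2$. By
\eqref{degree}, $w$ is a polynomial in $X$. Its degree $D$ is positive, because $\chi(w)=0$,
and $\deg w_n=nD$. If $tD>\deg L^jZ$, then the left side of \eqref{remainder} has degree less
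than $\deg w_t$. Again by \eqref{degree}, $G_{j,t}=0$ for all these $t$, and hence $a_t=0$ for
all large $t$. Since $\bigcap J_t=0$, it follows that $Z=\sum a_nw_n$, a finite sum. But $Z$
has degree $1$ in $X$, so $D=1$ and $Z=a_1w$. Therefore $Y*Z=Z\rho$, that is,
$Q=Yh+(X-h)\rho$, and $\deg_XQ\le 1$.
\end{proof}

\section{Endomorphisms of degree at least two}
In this section $k$ is a field. The proof starts with a change of variable that straightens the
commutation rule, a standard device in the theory of skew power series (see \cite{B-T} and
\cite{Du} for rings of this kind).

\begin{theorem}\label{nonlinear}
If $C$ is a twisted plane with $d=\deg\sigma(X)\ge 2$, then $Q=\sigma(X)Y$.
\end{theorem}

\begin{proof}
Write $Q=\sum_{j=1}^Np_j(X)Y^j$ with $p_N\ne 0$, and suppose that $N\ge 2$. Let $S$ be the ring
of series $f=\sum_{n\ge 0}f_nT^n$, with $f_n\in k(X)$ and $Ta=\sigma(a)T$ for $a\in k(X)$. For
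$y=\sum_{n\ge 1}a_nT^n$ with $a_1=1$, the equation $yX=Q(X,y)$ reads
\begin{equation}
\bigl(\sigma^n(X)-\sigma(X)\bigr)a_n=\sum_{j=2}^Np_j\sum_{n_1+\dots+n_j=n}
a_{n_1}\sigma^{n_1}(a_{n_2})\cdots\sigma^{n_1+\dots+n_{j-1}}(a_{n_j})\label{recursion}
\end{equation}
for $n\ge 2$. This determines the $a_n$ recursively. By Lemma~\ref{substitution},
$yX^i=\sum_{j\ge 1}\alpha_j(X^i)y^j$, and this sum is finite for each $i$.

We use the degree of rational functions, which satisfies $\deg\sigma(a)=d\deg a$. For $f\in S$
and $t\in\mathbb R$, set
$$
\Phi_f(t)=\sup_n(\deg f_n+d^nt).
$$
This is a nondecreasing function of $t$, possibly with infinite values. We have
$$
\Phi_{f+g}\le\max(\Phi_f,\Phi_g),\qquad\Phi_{af}=\deg a+\Phi_f,\qquad
\Phi_{fX^i}(t)=\Phi_f(t+i),
$$
and $\Phi_{fg}(t)\le\Phi_f(\Phi_g(t))$ whenever $\Phi_g(t)$ is finite. If $\Phi_f$ and $\Phi_g$
are finite everywhere, the last inequality is an equality. In fact, in that case
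$\deg f_n+d^nt\le\Phi_f(t+1)-d^n$ tends to $-\infty$, and similarly for $g$. Let $m$ and $n$ be
the greatest indices at which the suprema $\Phi_g(t)$ and $\Phi_f(\Phi_g(t))$ are attained.
Then $f_n\sigma^n(g_m)$ has greater degree than any other summand of the coefficient of
$T^{n+m}$ in $fg$, and this gives the equality.

We claim that $\Phi=\Phi_y$ is finite everywhere. Choose $c\ge 0$ such that
$\deg a_n\le c(d^n-1)$ for the finitely many $n$ with $d^n<\max_j\deg p_j$. If this bound holds
for all indices less than $n$, then each product in the inner sum of \eqref{recursion} has
degree at most $c(d^n-1)$. Since $\deg(\sigma^n(X)-\sigma(X))=d^n$, the bound holds for all $n$
by induction. So $\Phi(-c)\le -c$, and then $\Phi_{y^j}(-c)\le -c$ for all $j\ge 1$. The finite
expansion of $yX^i$ now shows that $\Phi(i-c)=\Phi_{yX^i}(-c)<\infty$ for every $i$, which
proves the claim.

Consequently $\Phi_{y^j}$ is the $j$-th iterate $\Phi^j$ of $\Phi$. From
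$p_Ny^N=yX-\sum_{j<N}p_jy^j$ we get a constant $A$ such that
$$
\Phi^N(t)\le A+\max\bigl(\Phi(t+1),\Phi(t),\dots,\Phi^{N-1}(t)\bigr)\qquad\text{for all $t$.}
$$
But $\Phi(t)\ge dt$, because $a_1=1$, and $\Phi(t+u)\ge\Phi(t)+u$ for $u\ge 0$. So, as
$t\to+\infty$, the differences $\Phi^N(t)-\Phi^j(t)$ with $j<N$ tend to $+\infty$, and so does
$\Phi^N(t)-\Phi(t+1)\ge\Phi(dt)-\Phi(t+1)$. This is a contradiction.
\end{proof}

\section{Affine automorphisms}
In this section $k$ is a field and $\sigma(X)=qX+\lambda$, where $q\ne 0$. We assume that
either $q$ is not a root of unity, or $q=1$ and $k$ has characteristic zero.

\begin{theorem}\label{affine}
Every twisted plane with such a $\sigma$ satisfies $\deg_XQ\le 1$.
\end{theorem}

\begin{lemma}\label{reduction}
If Theorem~\ref{affine} is false, then it has a counterexample in which
\begin{equation}
Q=\sum_{n=1}^Nc_nX^nY^n,\qquad\text{with $c_1=q$, $N\ge 2$ and $c_N\ne 0$,}\label{balanced}
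\end{equation}
and whose product is homogeneous for the weight $i-j$ of $X^iY^j$.
\end{lemma}

\begin{proof}
Assume that $\deg_XQ\ge 2$. Let $\theta>0$ be the maximum of $(i-1)/(j-1)$ over the monomials
$X^iY^j$ of $Q$ with $j\ge 2$, and write $\theta=a/b$ in lowest terms. Then $\wt Q=1-\theta$.
By Lemma~\ref{weights} we can replace $C$ by its associated graded algebra for this weight.
This is a twisted plane with a homogeneous product, and its polynomial has the form
$$
Q=qXY+cX^{1+i_0}Y^{1+j_0}+\cdots,\qquad\text{with $c\ne 0$ and $i_0,j_0\ge 1$,}
$$
where the omitted terms have greater degree in $Y$. By homogeneity, $Y^{bj}*X^{ai}$ is a linear
combination of the monomials $X^{a(i+n)}Y^{b(j+n)}$ with $n\ge 0$. So $k[X^a,Y^b]$ is a
subalgebra, and it is a twisted plane in the generators $X^a$ and $Y^b$, homogeneous as
required.

It remains to check that $Y^b*X^a\ne q^{ab}X^aY^b$. Write $[n]_z=1+z+\dots+z^{n-1}$. Modulo
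$(Y^{j_0+1})$ we have $\phi(X^i)\equiv q^iX^i+cq^{i-1}[i]_{q^{j_0}}X^{i+i_0}Y^{j_0}$, and hence
$$
\phi^b(X^a)\equiv q^{ab}X^a+cq^{ab-1}[a]_{q^{j_0}}[b]_{q^{i_0}}X^{a+i_0}Y^{j_0}.
$$
The last coefficient is nonzero by the hypothesis on $q$. Finally, $q^{ab}$ satisfies the same
hypothesis as $q$.
\end{proof}

From here on $C$ is a plane as in Lemma~\ref{reduction}, and we look for a contradiction. By
Lemma~\ref{substitution} we can assume that $k$ is finitely generated over its prime field. The
polynomial $\phi^j(X)Y$ has weight zero, so there are {\em finite} expansions
$$
\phi^j(X)Y=\sum_{n\ge 1}c_{jn}X^nY^n\qquad(j\ge 1),
$$
with $c_{1n}=c_n$. For a sequence $(u_m)_{m\in\mathbb Z}$ in a commutative $k$-algebra we
consider the recurrences
\begin{equation}
u_{m+j}=\sum_{n\ge 1}c_{jn}u_mu_{m-1}\cdots u_{m-n+1}\qquad(m\in\mathbb Z).\tag{$E_j$}
\end{equation}

\begin{lemma}\label{orbit}
There is a series $\psi=qt+\cdots\in k[[t]]$ whose iterates $t_m=\psi^m(t)$, $m\in\mathbb Z$,
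satisfy $(E_j)$ for all $j\ge 1$.
\end{lemma}

\begin{proof}
The monomials $X^nY^n$ span a $\phi$-stable subalgebra of $C$. Set $t=XY$. Since
$t^{*n}\equiv q^{n(n-1)/2}X^nY^n$ modulo $(Y^{n+1})$, the $Y$-adic completion of this
subalgebra is the power series ring $k[[t]]$. The map $\phi$ extends to a continuous
endomorphism of it, and $\psi=\phi(t)=Q$ has linear term $qt$. So $\phi$ is an automorphism of
$k[[t]]$ and $t_m=\phi^m(t)$. By \eqref{product}, $XfY=t*\phi^{-1}(f)$ for all $f\in k[[t]]$.
Hence $X^nY^n=t_0*t_{-1}*\dots*t_{1-n}$. As $t_j=\phi^j(X)Y$, this proves $(E_j)$ for $m=0$,
and the general case follows by applying $\phi^m$.
\end{proof}

The recurrences $(E_j)$, taken together, force slow growth, whereas $(E_1)$ forces fast growth
once the terms are large. The next two lemmas make this precise. We write
$\log^+=\max(\log,0)$.

\begin{lemma}\label{growth}
Let $M\colon\mathbb Z\to[0,\infty)$ be a function that vanishes for $m<m_0$. Assume that for
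each $j\ge 1$ there is $A_j$ such that $M(m+j)\le A_j+\sum_{l\le m}M(l)$ for all $m$. Then
$M(m)=O(\omega^m)$ for every $\omega>1$.
\end{lemma}

\begin{proof}
Choose $j$ with $\sum_{l\ge j}\omega^{-l}\le 1/2$, and $A>0$ with $A\omega^{m_0}\ge 2A_j$. If
$m\ge m_0$ and $M(l)\le A\omega^l$ for all $l<m$, then $M(m)\le A_j+A\omega^m/2\le A\omega^m$.
\end{proof}

\begin{lemma}\label{escape}
Consider an absolute value on a commutative domain containing $k$. There is $\Lambda\ge 2$ with
the following property: if $(u_m)$ satisfies all the $(E_j)$ and $|u_m|\le 1$ for $m\ll 0$,
then no $N$ consecutive terms of $(u_m)$ have absolute value at least $\Lambda$.
\end{lemma}

\begin{proof}
Let $\gamma=\min(1,|c_N|/2)$, and take $\Lambda\ge 2/\gamma$ such that
$\sum_{n<N}|c_n|\le\Lambda|c_N|/2$. If $|u_m|,\dots,|u_{m-N+1}|\ge\Lambda$, then $(E_1)$ gives
$$
|u_{m+1}|\ge\frac{|c_N|}{2}|u_m\cdots u_{m-N+1}|\ge\gamma|u_m||u_{m-1}|\ge\Lambda.
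$$
The same then holds for all greater indices, and $\log(\gamma|u_m|)\ge\log 2$ grows at least
like the Fibonacci numbers. But the $(E_j)$ imply that $M(m)=\log^+|u_m|$ satisfies the
hypothesis of Lemma~\ref{growth}.
\end{proof}

\begin{lemma}\label{complex}
Assume that $k\subseteq\mathbb C$, and let $\ell\colon\mathbb C\to\mathbb R$ be a real linear
form with $\ell(1)=1$. There is no nonconstant entire function $F$ such that:
\begin{enumerate}
\item $F$ is bounded on each half-plane $\ell(z)\le m$, and its supremum there tends to $0$ as
$m\to-\infty$.
\item For each $z$, the sequence $(F(z+m))_{m\in\mathbb Z}$ satisfies all the $(E_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $F$ exists. The function $M(m)=\sup_{\ell(z)\le m}\log^+|F(z)|$ satisfies the
hypothesis of Lemma~\ref{growth}, and it tends to infinity by Liouville's theorem. Set
$\varepsilon=1/(13N)$, and take an integer $p$ such that $\ell(z)\le p$ for $|z|\le 2N$. By
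Lemma~\ref{growth} there are arbitrarily large $m$ with $M(m+p)\le(1+\varepsilon)M(m)$. Fix one
for which $\varepsilon M(m)\ge\log\Lambda$, and take $z_1$ with $\ell(z_1)\le m$ and
$\log|F(z_1)|\ge(1-\varepsilon)M(m)$.

Let $\Delta$ be the disc of center $z_1$ and radius $2N$, and let $\beta$ be the proportion of
its area on which $|F|<\Lambda$. Since $\log|F|$ is subharmonic,
$$
(1-\varepsilon)M(m)\le\beta\log\Lambda+(1-\beta)(1+\varepsilon)M(m).
$$
Hence $\beta\le 3\varepsilon$ and $N\beta<1/4$. The concentric disc of radius $N$ has a quarter
of the area of $\Delta$. So it contains a point $z_0$ such that $|F(z_0-l)|\ge\Lambda$ for
$0\le l<N$. This contradicts Lemma~\ref{escape}.
\end{proof}

The proof of the next statement is given in the appendix.

\begin{lemma}\label{parabolic}
If $k\subseteq\mathbb C$ and $q=1$, then there is a nonconstant entire function that satisfies
conditions (1) and (2) of Lemma~\ref{complex} with $\ell=\re$.
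\end{lemma}

\begin{proof}[Proof of Theorem~\ref{affine}]
If $q=1$, then $k$ embeds in $\mathbb C$, and Lemmas~\ref{complex} and~\ref{parabolic} give the
contradiction. So assume that $q$ is not a root of unity. The subfield generated by $q$ has an
absolute value with $|q|>1$. This is clear if $q$ is transcendental, and otherwise $q$ is an
algebraic number and it is Kronecker's theorem. A nonarchimedean absolute value extends to $k$,
and in the archimedean case we can assume that $k\subseteq\mathbb C$, since $k$ is finitely
generated.

We follow the classical construction of Poincar\'e functions. Since $q^r\ne q$ for $r\ge 2$,
there is a formal series $\xi=z+\sum_{r\ge 2}\xi_rz^r$ with $\psi(\xi(z))=\xi(qz)$. By
Lemma~\ref{orbit}, the series $u_m=\xi(q^mz)$ satisfy all the $(E_j)$. In particular
\begin{equation}
\xi(qz)-q\xi(z)=\sum_{n=2}^Nc_n\xi(z)\xi(q^{-1}z)\cdots\xi(q^{1-n}z).\label{poincare}
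\end{equation}
For $r\ge 2$ we have $|q^r-q|\ge\delta$, where $\delta=|q|^2-|q|$. By induction, $|\xi_r|$ is
at most the $r$-th coefficient of the real series $\Xi=z+\cdots$ defined by
$\Xi=z+\delta^{-1}\sum_{n\ge 2}|c_n|\Xi^n$, which converges near $0$ by the implicit function
theorem. So $\xi$ has a positive radius of convergence. By \eqref{poincare} this radius is at
least $|q|$ times itself, and hence it is infinite.

In the nonarchimedean case, $\|\sum f_rz^r\|=\max|f_r|$ is an absolute value on the ring of
everywhere convergent series. We have $\|u_m\|\ge|q|^m$ for all $m$, and $\|u_m\|\to 0$ as
$m\to-\infty$. This contradicts Lemma~\ref{escape}. In the archimedean case, the function
$F(z)=\xi(e^{z\log q})$ and the form $\ell(z)=\re(z\log q)/\log|q|$ contradict
Lemma~\ref{complex}.
\end{proof}

\appendix

\section{}
Here we prove Lemma~\ref{parabolic}. Thus $k\subseteq\mathbb C$, the polynomial $Q$ is given by
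\eqref{balanced}, and $q=1$. Set $G(x_0,\dots,x_{N-1})=\sum_{n=2}^Nc_nx_0\cdots x_{n-1}$. Then
$(E_1)$ reads $u_{m+1}=u_m+G(u_m,\dots,u_{m-N+1})$, and by Lemma~\ref{orbit},
\begin{equation}
\psi(t)=t+G\bigl(t,\psi^{-1}(t),\dots,\psi^{1-N}(t)\bigr).\label{psi}
\end{equation}
We first show that it is enough to solve $(E_1)$.

\begin{lemma}\label{transfer}
If a complex sequence $(u_m)$ satisfies $(E_1)$ and tends to $0$ as $m\to-\infty$, then it
satisfies all the $(E_j)$.
\end{lemma}

\begin{proof}
Let $\mathcal P=\mathbb C[U_{1-N},\dots,U_0]$ be a polynomial ring, and let $\mathfrak n$ be
the ideal generated by the variables. Define $U_m\in\mathfrak n$ for $m\ge 1$ by $(E_1)$, and
let $\Psi$ be the endomorphism of $\mathcal P$ with $\Psi(U_m)=U_{m+1}$. The kernel
$\mathfrak I$ of the algebra map $\pi\colon\mathcal P\to\mathbb C[[t]]$, $U_m\mapsto t_m$, is
stable under $\Psi$.

We claim that, for each $e\ge 1$, we have $U_{m+1}\equiv\psi(U_m)$ modulo $\mathfrak n^e$ for
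all large $m$. This is trivial for $e=1$. If it holds for $e$, then
$U_{m-l}\equiv\psi^{-l}(U_m)$ modulo $\mathfrak n^e$ for $0\le l<N$ and $m$ large. Since all
the monomials of $G$ have degree at least $2$, \eqref{psi} gives the claim for $e+1$.

Hence, for $r$ large, $\Psi^r(E)\equiv(\pi E)(U_r)$ modulo $\mathfrak n^e$ for all
$E\in\mathcal P$, and so $\Psi^r(\mathfrak I)\subseteq\mathfrak I\cap\mathfrak n^e$. By the
Artin--Rees lemma we can choose $e$, and then $r\ge 1$, so that
$\Psi^r(\mathfrak I)\subseteq\mathfrak n\mathfrak I$. Put $P_m=(u_{m+1-N},\dots,u_m)$, and note
that $(\Psi E)(P_m)=E(P_{m+1})$. Let $\delta_m$ be the maximum of $|E(P_m)|$ over a fixed
finite set of generators $E$ of $\mathfrak I$. As $m\to-\infty$ we have $P_m\to 0$, so
$\delta_m$ is bounded and $\delta_{m+r}\le\delta_m/2$ for $m\ll 0$. Therefore $\delta_m=0$ for
$m\ll 0$. Since $\mathfrak I$ is $\Psi$-stable, it vanishes at every $P_m$. Finally, given $j$,
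Lemma~\ref{orbit} shows that $U_{l+j}-\sum_nc_{jn}U_l\cdots U_{l-n+1}\in\mathfrak I$ for $l$
large. Evaluating at $P_{m-l}$ we obtain $(E_j)$.
\end{proof}

We use the existence of repelling Fatou coordinates, in the following form (see
\cite[\S 10]{Mi}). Let $g(t)=t+ct^{\kappa+1}+\cdots$ be holomorphic near $0$, with $c\ne 0$ and
$\kappa\ge 1$. Then there is a holomorphic function $F_0$ on a left half-plane such that
$F_0(z+1)=g(F_0(z))$ and $zF_0(z)^\kappa\to-1/(\kappa c)$ as $z\to\infty$ in that half-plane.

\begin{proof}[Proof of Lemma~\ref{parabolic}]
Let $\kappa+1$ be the least $n\ge 2$ with $c_n\ne 0$, and put $c=c_{\kappa+1}$. By \eqref{psi},
$\psi=t+ct^{\kappa+1}+\cdots$. Set $A=2|\kappa c|^{-1/\kappa}$. Since $G$ vanishes to order
$\kappa+1$ at the origin, there is $A'>0$ such that
\begin{equation}
|G(x)-G(x')|\le A'|z|^{-1}\max_l|x_l-x'_l|\qquad
\text{if all $|x_l|,|x'_l|\le A|z|^{-1/\kappa}\le 1$.}\label{lipschitz}
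\end{equation}
If $\re z<0$ and $l\ge 0$, then $|z-l|^2\ge|z|^2+l^2$. Hence, for $\mu\ge 2$,
\begin{equation}
\sum_{l\ge 1}|z-l|^{-\mu-1}\le\varepsilon_\mu|z|^{-\mu},\qquad\text{where }
\varepsilon_\mu=\int_0^\infty(1+x^2)^{-(\mu+1)/2}\,dx.\label{sum}
\end{equation}
As $\varepsilon_\mu\to 0$, we can fix an integer $\mu\ge 2$ with $A'\varepsilon_\mu\le 1/2$.

Let $g$ be the Taylor polynomial of $\psi$ of degree $\kappa(\mu+2)$, and let $F_0$ be as
above. Let $H=\{z:\re z<-R\}$, with $R$ large, and let $\mathcal B$ be the closed unit ball of
the Banach space of holomorphic functions on $H$ with finite norm
$\|f\|=\sup_H|z|^\mu|f(z)|$. For $f\in\mathcal B$ set $F=F_0+f$ and
$$
(\mathcal Ef)(z)=F_0(z)-F_0(z+1)+G\bigl(F(z),\dots,F(z-N+1)\bigr).
$$
For $R$ large we have $F_0(z-l)=g^{-l}(F_0(z))$, where $g^{-1}$ is the local inverse of $g$. By
\eqref{psi}, $\mathcal E0$ is then a convergent power series in $F_0(z)$, of order greater than
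$\kappa(\mu+2)$, and so it is $O(|z|^{-\mu-2})$. Enlarging $R$, we can assume that on $H$
$$
|\mathcal E0|\le A'|z|^{-\mu-1}\qquad\text{and}\qquad
|F|\le A|z|^{-1/\kappa}\le 1\quad\text{for all $f\in\mathcal B$.}
$$
By \eqref{lipschitz}, $|\mathcal Ef-\mathcal Ef'|\le A'\|f-f'\|\,|z|^{-\mu-1}$ for
$f,f'\in\mathcal B$. So, by \eqref{sum}, the formula
$$
(\mathcal Tf)(z)=\sum_{l\ge 1}(\mathcal Ef)(z-l)
$$
defines a map with $\|\mathcal T0\|\le 1/2$ and $\|\mathcal Tf-\mathcal Tf'\|\le\|f-f'\|/2$. It
is a contraction of $\mathcal B$. Its fixed point satisfies $f(z+1)-f(z)=(\mathcal Ef)(z)$,
which means that
$$
F(z+1)=F(z)+G\bigl(F(z),\dots,F(z-N+1)\bigr).
$$
This equation extends $F$ to an entire function that is bounded on every left half-plane. We
have $|F|\le A|z|^{-1/\kappa}$ on $H$ and $F/F_0\to 1$ at infinity in $H$. So $F$ is not
constant and satisfies condition~(1) of Lemma~\ref{complex}. Condition~(2) follows from
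Lemma~\ref{transfer}.
\end{proof}

\end{document}
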